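\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rhom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\gdim}{\operatorname{G-dim}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
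\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\begin{document}

\title[Gorenstein algebras and base change]
{Gorenstein algebras and base change\\ for Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Avramov and Iyengar that a flat
algebra $S$, essentially of finite type over a commutative noetherian ring
$K$, has Gorenstein fibers exactly when the $S$-module
$\operatorname{Ext}_{S\otimes_KS}(S,S\otimes_KS)$ is invertible. The theorem
is derived from a base change property of complexes of flat modules, which is
verified by means of a regular sequence and Nakayama's Lemma. Gorenstein
dimension, dualizing complexes, and derived categories are not needed for
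this. The same property then yields the companion characterizations in terms
of the G-dimension of the diagonal.
\end{abstract}

\maketitle

\section*{Introduction}

Whether a flat homomorphism of commutative noetherian rings is Gorenstein
depends on its fibers, of which there are usually infinitely many. Avramov and
Iyengar discovered that a \emph{single} graded module holds the answer for all
of them. The purpose of this note is to show that their theorem is an instance
of \emph{cohomology and base change}, and as such has an elementary proof.

Let $\sigma\colon K\to S$ be a flat homomorphism of commutative rings,
essentially of finite type, with $K$ noetherian. Write $Q$ for the enveloping
algebra $S\otimes_KS$, and turn $S$ into a $Q$-module by means of the map
$\mu\colon Q\to S$ with $\mu(a\otimes b)=ab$. A module is \emph{invertible} if
it is finitely generated and projective of rank one. The main result of
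\cite{AI}, stated there as Theorem~2, reads:

\begin{itheorem}
\label{main}
The fibers of $\sigma$ are Gorenstein if and only if
$\bigoplus_{i\ge0}\Ext^i_Q(S,Q)$ is an invertible $S$-module.
\end{itheorem}

When $S$ is projective over $K$, the module in question is the Hochschild
cohomology of $S$ with coefficients in $Q$.

We know of two proofs in the literature. The original one first sharpens
Foxby's test for finite G-dimension, see \cite[1.3--1.5]{AI}, in order to show
that invertibility makes $\mu$ quasi-Gorenstein. It then appeals to the
decomposition theorem from the theory of quasi-Gorenstein homomorphisms of
Avramov and Foxby \cite{AF}. The second proof, due to Avramov, Iyengar, and
Lipman \cite[8.6.2]{AIL}, rests on properties of the relative dualizing
complex of $\sigma$ and on the reduction formula for derived Hochschild
functors of \cite{AILN}. It also gives a version for maps of finite flat
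dimension, which is not considered here.

Our proof uses neither body of results. Let $F$ be a resolution of $S$ by
finitely generated free $Q$-modules and set $C=\Hom_Q(F,Q)$. This is a complex
of flat $S$-modules, and its cohomology is the module in the theorem. If $k$
is the residue field of $S$ at a prime ideal $\fn$, then
\[
\hh(C\otimes_Sk)\cong\Ext_B(k,B)\,,
\]
where the local ring $B$ is obtained from the fiber of $\sigma$ at $\fn$ by
extending the ground field and localizing. So the fiber is Gorenstein at $\fn$
exactly when $\hh(C\otimes_Sk)\cong k$, and all that has to be proved is the
equivalence
\[
\hh(C)_\fn\cong S_\fn\iff\hh(C\otimes_Sk)\cong k\,.
\]
As $C$ is unbounded on the right, it need not compute derived tensor products,
so an argument is required in each direction. Both are a few lines long: one
embeds a residue field in a quotient by a maximal regular sequence, and the
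other applies Nakayama's Lemma. They are given in Section~\ref{sec:flat}.
Theorem~\ref{main} is deduced in Section~\ref{sec:gor}, with the help of three
textbook facts on Gorenstein rings, listed in \ref{facts}.

In \cite[2.4]{AI} the theorem appears as part of a list of five equivalent
conditions, two of which involve G-dimension. The whole list is established in
Section~\ref{sec:gdim}, by applying the same base change property to one more
complex. The separate results of \cite{AI} on Cohen-Macaulay maps, and on
vanishing in finitely many degrees, are not our subject.

The tools in Section~\ref{sec:flat} are classical, and novelty is claimed only
for their use in proving the theorem. Studying the functors
$\hh^i(C\otimes_S-)$ is Grothendieck's approach to base change; see
\cite[III.12]{Har}. Lemma~\ref{nakayama} is a case of Nakayama's Lemma for
half-exact functors, for which see Ogus and Bergman \cite{OB}.
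Lemma~\ref{exact} can also be deduced from the bound of Auslander and
Buchsbaum \cite{ABu} on finite flat dimensions over a local ring, and its
proof borrows the reduction to depth zero familiar from their work.
Implications in the opposite direction, from the fibers of a complex of flat
modules to the complex itself, are proved by Hashimoto \cite{Has}.

\section{Complexes of flat modules}
\label{sec:flat}

All rings are commutative, and finitely generated modules are called
\emph{finite}. The residue field at a prime ideal $\fp$ is denoted $k(\fp)$.
Complexes carry upper indices, and $C$ is \emph{bounded below} if $C^i=0$ for
$i\ll0$. We set $\hh(C)=\bigoplus_i\hh^i(C)$, and use $\Ext$ without an index
in the same way. Formulas such as $\hh(C)\cong S$ disregard the grading.

Throughout this section $S$ is a noetherian ring and $C$ is a complex of flat
$S$-modules. For every $S$-module $M$ and every integer $i$ we set
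\[
T^i(M)=\hh^i(C\otimes_SM)\,.
\]

\begin{proposition}
\label{basechange}
Assume that $S$ is local, with residue field $k$.
\begin{enumerate}[\quad\rm(1)]
\item If $C$ is bounded below and $\hh(C)\cong S$, then
$\hh(C\otimes_Sk)\cong k$.
\item If each $T^i$ takes finite modules to finite modules and
$\hh(C\otimes_Sk)\cong k$, then $\hh(C)\cong S$.
\end{enumerate}
In both cases $\hh(C)$ and $\hh(C\otimes_Sk)$ are concentrated in the same
degree.
\end{proposition}

Each part comes from a lemma, and both lemmas use the following observation.

\begin{chunk}
\label{devissage}
If $T^i(M)\ne0$, then $T^i(S/\fp)\ne0$ for some $\fp\in\Supp_SM$.

Indeed, $T^i$ commutes with filtered colimits, so we may replace $M$ with a
finite submodule. That module has a finite filtration with subquotients of the
form $S/\fp$, where $\fp\in\Supp_SM$. Since $C$ consists of flat modules,
short exact sequences of modules induce long exact sequences for the functors
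$T^i$. Thus $T^i$ cannot vanish on all the subquotients.
\end{chunk}

\begin{lemma}
\label{exact}
If $C$ is bounded below and $\hh(C)=0$, then $T^i=0$ for every $i$.
\end{lemma}

\begin{proof}
Otherwise there is a least $i$ with $T^i\ne0$, and \ref{devissage} gives a
prime ideal $\fp$ with $T^i(S/\fp)\ne0$. Let $x_1,\dots,x_r$ be a maximal
$S_\fp$-regular sequence in $\fp S_\fp$, and set
$N_j=S_\fp/(x_1,\dots,x_j)$. As $N_r$ has depth zero over $S_\fp$, there are
embeddings
\[
S/\fp\hookrightarrow k(\fp)\hookrightarrow N_r\,.
\]
The functor $T^i$ preserves embeddings because $T^{i-1}=0$, so
$T^i(N_r)\ne0$.

On the other hand, $C\otimes_SN_0=C_\fp$ is exact. Induction on $j$, using the
exact sequences
\[
0\lra N_{j-1}\xra{\ x_j\ }N_{j-1}\lra N_j\lra0\,,
\]
shows that $C\otimes_SN_r$ is exact. This is a contradiction.
\end{proof}

\begin{lemma}
\label{nakayama}
Let $(S,\fn,k)$ be local, and let $i$ be an integer such that $T^i$ takes
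finite modules to finite modules. If $T^i(k)=0$, then $T^i=0$.
\end{lemma}

\begin{proof}
Otherwise, by \ref{devissage}, we may choose $\fp$ maximal among the prime
ideals with $T^i(S/\fp)\ne0$. As $T^i(k)=0$, there is an element
$x\in\fn\smallsetminus\fp$. It yields an exact sequence
\[
T^i(S/\fp)\xra{\ x\ }T^i(S/\fp)\lra T^i\big(S/(\fp+xS)\big)\,.
\]
The last term is zero, by \ref{devissage} and the choice of $\fp$. Nakayama's
Lemma now gives $T^i(S/\fp)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \emph{\ref{basechange}}]
(1) The module $S$ is indecomposable, so $\hh(C)=\hh^d(C)$ for some $d$. A
cycle whose class generates $\hh^d(C)$ defines a quasi-isomorphism
$\alpha\colon S[-d]\to C$, where $S[-d]$ is $S$ placed in degree $d$. The
mapping cone of $\alpha$ is an exact, bounded below complex of flat modules.
By Lemma~\ref{exact} it stays exact when tensored with $k$, so
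$\alpha\otimes_Sk\colon k[-d]\to C\otimes_Sk$ is a quasi-isomorphism.

(2) Let $d$ be the integer with $T^d(k)\cong k$. Lemma~\ref{nakayama} gives
$T^i=0$ for $i\ne d$, so $\hh(C)=T^d(S)$ and the functor $T^d$ is exact. The
natural map
\[
T^d(S)\otimes_SM\lra T^d(M)
\]
is bijective when $M$ is free. Both sides are right exact in $M$, so it is
always bijective. It follows that the finite module $T^d(S)$ is flat, and
hence free. Taking $M=k$ one sees that its rank is one.
\end{proof}

\section{Gorenstein fibers}
\label{sec:gor}

The notation introduced next is kept until the end of the paper.

\begin{chunk}
\label{setup}
Let $K$ be a noetherian ring and $\sigma\colon K\to S$ a homomorphism that is
flat and essentially of finite type. Set
\[
Q=S\otimes_KS\quad\text{and}\quad E=\Ext_Q(S,Q)\,.
\]
The ring $Q$ is noetherian, being essentially of finite type over $K$. The
homomorphism $\psi\colon S\to Q$ with $\psi(s)=s\otimes1$ is flat, and the
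multiplication map $\mu\colon Q\to S$ satisfies $\mu\psi=\id^S$.

We always let $S$ act on $Q$-modules through $\psi$. Because $\mu\psi=\id^S$,
on a module annihilated by $\Ker\mu$ this is the natural action of
$Q/\Ker\mu=S$. That applies, in particular, to the modules $\Ext^i_Q(S,-)$.
\end{chunk}

The flat map $\sigma$ is \emph{Gorenstein at} $\fn\in\Spec S$ if the local
ring $S_\fn/(\fn\cap K)S_\fn$ is Gorenstein. It is \emph{Gorenstein} if this
is so for each $\fn$; equivalently, if its fibers are Gorenstein rings. The
same terminology is used for $\psi$. We prove Theorem~\ref{main} one prime
ideal at a time:

\begin{theorem}
\label{local}
For $\fn\in\Spec S$ and $\fm=\mu^{-1}(\fn)$ the following are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item The map $\sigma$ is Gorenstein at $\fn$.
\item The map $\psi$ is Gorenstein at $\fm$.
\item The $S_\fn$-module $E_\fn$ is isomorphic to $S_\fn$.
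\end{enumerate}
\end{theorem}

Before the proof we record what is needed about Gorenstein rings, and describe
the complex to which Proposition~\ref{basechange} will be applied.

\begin{chunk}
\label{facts}
Let $A$ and $B$ be noetherian local rings, and $k$ the residue field of $B$.
\begin{enumerate}[\quad\rm(1)]
\item The ring $B$ is Gorenstein if and only if $\Ext_B(k,B)\cong k$, and then
this module lies in degree $\dim B$; see \cite[18.1]{Ma}.
\item If $A\to B$ is a flat local homomorphism and $B$ is Gorenstein, then so
is $A$; see \cite[23.4]{Ma}.
\item If $A$ is Gorenstein and contains a field $l$, then $l'\otimes_lA$ is
Gorenstein for every finitely generated field extension $l'$ of $l$; see
\cite[23.6]{Ma}.
\end{enumerate}
\end{chunk}

\begin{chunk}
\label{complex}
Choose a resolution $F$ of $S$ by finite free $Q$-modules and set
$C=\Hom_Q(F,Q)$. As $\psi$ is flat, $C$ is a bounded below complex of flat
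$S$-modules, and $\hh(C)=E$. For every $S$-module $M$ one has
$C\otimes_SM\cong\Hom_Q(F,Q\otimes_SM)$, whence
\[
\hh^i(C\otimes_SM)\cong\Ext^i_Q(S,Q\otimes_SM)\,.
\]
When $M$ is finite this module is finite over $Q$ and annihilated by
$\Ker\mu$, so it is finite over $S$.

Fix $\fn\in\Spec S$. Every finite $S_\fn$-module has the form $M_\fn$ with $M$
finite over $S$, and
$\hh^i(C_\fn\otimes_{S_\fn}M_\fn)\cong\hh^i(C\otimes_SM)_\fn$. Thus both parts
of Proposition~\ref{basechange} apply to the complex
$C_\fn=C\otimes_SS_\fn$ over $S_\fn$. They give
\begin{equation}
\label{eq:basechange}
E_\fn\cong S_\fn\iff\hh(C\otimes_Sk(\fn))\cong k(\fn)\,.
\end{equation}
\end{chunk}

\begin{proof}[Proof of Theorem \emph{\ref{local}}]
Set $k=k(\fn)$ and $\ov Q=Q\otimes_Sk\cong k\otimes_KS$. The map $\mu$ induces
a surjection of $k$-algebras $\ov Q\to k$, whose kernel contracts to $\fm$ in
$Q$. Let $B$ be the localization of $\ov Q$ at that kernel. One has
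$\psi^{-1}(\fm)=\fn$ and $B\cong Q_\fm/\fn Q_\fm$, so (b) says that $B$ is
Gorenstein.

(a)$\iff$(b). Set $\fp=\fn\cap K$ and $A=S_\fn/\fp S_\fn$. For
$s\in S\smallsetminus\fn$ the element $1\otimes s$ of $k\otimes_KS$ has
non-zero image in $k$. Therefore $B$ is a localization of
\[
k\otimes_KS_\fn\cong k\otimes_{k(\fp)}A\,.
\]
The resulting map $A\to B$ is flat. It is local, since its composition with
$B\to k$ is the residue map of $A$. The field $k$ is finitely generated over
$k(\fp)$, so \ref{facts}(2) and \ref{facts}(3) show that $A$ is Gorenstein if
and only if $B$ is.

(b)$\iff$(c). Over $S$, the complex $F$ is a flat resolution of $S$. The
homology of $F\otimes_Sk$ is therefore $\Tor^S(S,k)=k$, in degree zero, so
$F\otimes_Sk$ is a resolution of $k$ by finite free $\ov Q$-modules. As
$C\otimes_Sk\cong\Hom_{\ov Q}(F\otimes_Sk,\ov Q)$, we get
\[
\hh(C\otimes_Sk)\cong\Ext_{\ov Q}(k,\ov Q)\cong\Ext_B(k,B)\,.
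\]
The second isomorphism holds because the middle term is annihilated by the
maximal ideal at which we localize. Now compare \ref{facts}(1) with
\eqref{eq:basechange}.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{main}}]
By Theorem~\ref{local}, the map $\sigma$ is Gorenstein if and only if
$E_\fn\cong S_\fn$ for every $\fn\in\Spec S$. This condition holds when $E$ is
invertible, and for the converse we only have to show that it forces $E$ to be
finite.

Each $E^i=\Ext^i_Q(S,Q)$ is finite. If $E^i_\fn\ne0$, then
$E^i_\fn\cong S_\fn$, since $S_\fn$ is indecomposable, and so $E^i_\fq\ne0$
for any minimal prime ideal $\fq\subseteq\fn$. For a given $\fq$ only one
index $i$ has that property, and $S$ has finitely many minimal prime ideals.
Thus $E^i=0$ for almost all $i$.
\end{proof}

The argument also locates the non-zero cohomology.

\begin{remark}
\label{degree}
If $\sigma$ is Gorenstein at $\fn$, then in the notation of the proof of
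Theorem~\ref{local} the module $E_\fn$ lies in degree
\[
\dim B=\dim A+\trdeg_{k(\fp)}k\,.
\]

Indeed, the degree is $\dim B$ by Proposition~\ref{basechange} and
\ref{facts}(1). By the dimension formula for flat local maps \cite[15.1]{Ma},
the difference $\dim B-\dim A$ is the height of the kernel of the
multiplication map $k\otimes_{k(\fp)}k\to k$. Let $y_1,\dots,y_t$ be a
transcendence basis of $k$ over $k(\fp)$. The map of $k$-algebras
$k[x_1,\dots,x_t]\to k\otimes_{k(\fp)}k$ with $x_j\mapsto1\otimes y_j$ is a
localization followed by a finite free extension, so contraction along it
preserves heights. The kernel contracts to $(x_1-y_1,\dots,x_t-y_t)$, which
has height $t$.

When $\fn$ is minimal one has $\dim A=0$, and one recovers the degree found
for Gorenstein maps in \cite[Theorem~3]{AI}.
\end{remark}

\section{G-dimension of the diagonal}
\label{sec:gdim}

Here we prove the complete statement of \cite[2.4]{AI}. The hypotheses are
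those of \ref{setup}.

\begin{theorem}
\label{full}
The following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item The map $\sigma$ is Gorenstein.
\item[\rm(i$'$)] The map $\psi$ is Gorenstein at every prime ideal in
$\Supp_QS$.
\item The map $\mu$ is quasi-Gorenstein.
\item One has $\gdim_QS<\infty$.
\item The $S$-module $E$ is invertible.
\end{enumerate}
\end{theorem}

The proof is given once the meaning of (ii) and (iii) has been spelled out. We
use without comment that quasi-isomorphisms are preserved by $\Hom(P,-)$ when
$P$ is a bounded above complex of projective modules, and by $\Hom(-,I)$ when
$I$ is a bounded below complex of injective modules.

\begin{chunk}
\label{gdim}
Let $Q\to I$ be an injective resolution of $Q$ over itself. A finite
$Q$-module $M$ has \emph{finite G-dimension}, in the sense of Auslander and
Bridger \cite{ABr}, if and only if $\Ext^i_Q(M,Q)=0$ for $i\gg0$ and the
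evaluation map
\[
M\lra\Hom_Q(\Hom_Q(M,I),I)
\]
is a quasi-isomorphism. This standard description, often taken as the
definition, is due to Foxby; see \cite[(2.2.3)]{Ch}. Finiteness of G-dimension
passes to localizations.

The surjective map $\mu$ is \emph{quasi-Gorenstein}, in the sense of
\cite{AF}, if for each $\fn\in\Spec S$, with $\fm=\mu^{-1}(\fn)$, the number
$\gdim_{Q_\fm}S_\fn$ is finite and $\Rhom_{Q_\fm}(S_\fn,Q_\fm)$ is
quasi-isomorphic to a shift of $S_\fn$. The cohomology of that complex is
$E_\fn$, so the second requirement just says $E_\fn\cong S_\fn$.
\end{chunk}

\begin{chunk}
\label{homothety}
Set $X=\Hom_Q(S,I)$. This is a bounded below complex of injective $S$-modules
with $\hh(X)=E$. It is linked to the complex $C$ of \ref{complex} by
quasi-isomorphisms
\begin{equation}
\label{eq:link}
X\lra\Hom_Q(F,I)\lla C\,,
\end{equation}
which are $Q$-linear, and hence $S$-linear.

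Identify $X$ with the subcomplex of $I$ annihilated by $\Ker\mu$. One then has
$\Hom_Q(X,I)=\Hom_S(X,X)$, and the evaluation map for $M=S$ becomes the
homothety
\[
\chi\colon S\lra\Hom_S(X,X)\,,\qquad\chi(s)=s\id^X\,.
\]
Thus (iii) holds if and only if $E$ is finite and $\chi$ is a
quasi-isomorphism. This reformulation is familiar from the study of relative
dualizing complexes in \cite{AF}.
\end{chunk}

\begin{proof}[Proof of Theorem \emph{\ref{full}}]
The set $\Supp_QS$ consists of the ideals $\mu^{-1}(\fn)$ with
$\fn\in\Spec S$, so Theorems~\ref{local} and \ref{main} show that (i),
(i$'$), and (iv) are equivalent.

(iv)$\implies$(iii). View $E$ as a bounded complex with zero differential.
Each $E^i$ is projective, so lifting cohomology classes to cycles one gets a
quasi-isomorphism $\alpha\colon E\to X$. It induces quasi-isomorphisms
\[
\Hom_S(X,X)\lra\Hom_S(E,X)\lla\Hom_S(E,E)
\]
that send both $\id^X$ and $\id^E$ to $\alpha$. Since $E$ is invertible,
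$\Hom_S(E,E)$ is free with basis $\id^E$. It follows that $\chi$ is a
quasi-isomorphism, so (iii) holds by \ref{homothety}.

(iii)$\implies$(i). As $\hh(X)$ is finite, there is a quasi-isomorphism
$P\to X$, where $P$ is a bounded above complex of finite free $S$-modules. Set
$D=\Hom_S(P,C)$. In
\[
D^n=\prod_{i\in\mathbb Z}\Hom_S(P^i,C^{i+n})
\]
only finitely many factors are non-zero, and none is when $n\ll0$. So $D$ is a
bounded below complex of flat $S$-modules. From \eqref{eq:link} and the
quasi-isomorphism $\chi$ we get
\[
\hh(D)\cong\hh(\Hom_S(P,X))\cong\hh(\Hom_S(X,X))\cong S\,.
\]

Fix $\fn\in\Spec S$ and set $k=k(\fn)$. The description of $D^n$ shows that
$D\otimes_Sk$ is isomorphic to $\Hom_k(P\otimes_Sk,C\otimes_Sk)$. As $k$ is a
field, this gives the second isomorphism below; the first one is
Proposition~\ref{basechange}(1), applied to $D_\fn$:
\[
k\cong\hh(D\otimes_Sk)\cong
\bigoplus_{i,j}\Hom_k\big(\hh^i(P\otimes_Sk),\hh^j(C\otimes_Sk)\big)\,.
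\]
Counting ranks, one finds $\hh(C\otimes_Sk)\cong k$. By \eqref{eq:basechange}
and Theorem~\ref{local}, the map $\sigma$ is Gorenstein at $\fn$.

It remains to bring in (ii). In view of \ref{gdim}, it follows from (iii) and
(iv) by localization. Conversely, (ii) gives $E_\fn\cong S_\fn$ for every
$\fn$, so it implies (i) by Theorem~\ref{local}.
\end{proof}

The rank count above does the work that product formulas for Bass series do in
\cite{AF}. No series are needed here, because Lemma~\ref{exact} allows one to
pass directly from $S$ to its residue fields.

\end{document}
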